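# The Lefschetz axioms and the Lefschetz-Hopf theorem from one simplicial deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkowitz and Brown characterized the reduced Lefschetz number by four axioms and deduced that the fixed point index of a selfmap of a finite polyhedron equals its Lefschetz number. We obtain both theorems from one explicit deformation of a simplicial approximation. The top-dimensional part of the deformed map can be copied onto a contractible polyhedron. This proves the characterization by a single induction, without suspensions or homotopy groups. The indices of the same map are the terms of the Hopf trace formula, which proves the Normalization Property and the Lefschetz-Hopf Theorem.

## 1. Introduction.

Write $\mathcal C$ for the class of spaces homotopy equivalent to a finite connected CW-complex. Maps need not preserve base points, and homology has rational coefficients. For a selfmap $f$ of a finite polyhedron or of a space in $\mathcal C$, the *Lefschetz number* and the *reduced Lefschetz number* are
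$$
L(f)=\sum_j(-1)^j\operatorname{Tr}H_j(f),\qquad \widetilde L(f)=L(f)-1.
$$
For an identity map, $\widetilde L$ is the reduced Euler characteristic, which Watts [11] determined by its additivity on cofiber sequences and its value on $S^0$. Arkowitz and Brown [2] found the corresponding result for arbitrary selfmaps. In its statement, $e_j$ and $p_j$ are the inclusion of, and the projection onto, the $j$-th circle of the wedge $\bigvee^kS^1$.

**Theorem 1.1.** *Exactly one integer-valued function $\lambda$ on the selfmaps of spaces in $\mathcal C$ has the following four properties, namely $\lambda=\widetilde L$.*

1. *(Homotopy Axiom) Homotopic selfmaps have the same value of $\lambda$.*
2. *(Cofibration Axiom) Let $A$ be a subpolyhedron of $X$, both in $\mathcal C$. If $f\colon X\to X$ satisfies $f(A)\subseteq A$ and induces $\bar f\colon X/A\to X/A$, then $\lambda(f)=\lambda(f|A)+\lambda(\bar f)$.*
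3. *(Commutativity Axiom) $\lambda(gf)=\lambda(fg)$ for all $f\colon X\to Y$ and $g\colon Y\to X$.*
4. *(Wedge of Circles Axiom) $\lambda(f)=-\sum_{j=1}^k\deg(p_jfe_j)$ for every selfmap $f$ of $\bigvee^kS^1$, $k\ge1$.*

The proof in [2] has two inductions. The first evaluates $\lambda$ on wedges of $n$-spheres, and the second runs over skeleta. The first depends on the fact that, for $n\ge2$, every selfmap of such a wedge is homotopic to a suspension. This is usually derived from the Hurewicz or the Freudenthal theorem. Equivariant extensions are due to Gonçalves and Weber [4] and to Wruck [12], whose Lemma 2.3 invokes the Freudenthal theorem at this step. Different axioms have been given by Staecker [10] and, for homeomorphisms, by Álvarez López and Majadas-Moure [1].

We keep the induction over skeleta from [2] and dispense with the other one. We never evaluate $\lambda$ on a wedge of higher spheres, and we do not classify the selfmaps of such a wedge. In place of that classification we use only that any two maps from a Euclidean space to a path-connected space are homotopic.

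The application of the axioms in [2] concerns the fixed point index $i(X,f,U)$ of $f$ on an open set $U\subseteq X$.

**Theorem 1.2 (Lefschetz-Hopf).** *If a selfmap $f$ of a finite polyhedron has only finitely many fixed points, then their indices add up to $L(f)$.*

Since the index is additive, this is a consequence of

**Theorem 1.3 (Normalization Property).** *Every selfmap $f$ of a finite polyhedron $X$ satisfies $i(X,f,X)=L(f)$.*

The deformation that we use for Theorem 1.1 also proves Theorem 1.3 directly, so the Cofibration and Wedge of Circles Axioms need not be verified for the index. The idea of matching fixed points with the diagonal entries of a chain map is Hopf's [7]; see also [5, pp. 441-450]. Our version does not need the Hopf Construction, which moves the fixed points into maximal simplices.

The devices we combine have familiar sources. Computing an index cell by cell is standard in the theory of generalized Lefschetz numbers; compare [8]. The truncation in Section 2 is a common way of shrinking the supports of a partition of unity. The slabs in Section 3 are modeled on the usual picture of addition in a homotopy group.

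## 2. Traces and simplicial approximations.

We use three textbook results.

- *Hopf trace formula* [9, Theorem 22.1]. For a chain selfmap of a bounded complex of finite-dimensional vector spaces, the alternating sum of the traces is the same on chains as on homology.
- *Simplicial approximation* [6, Theorem 2C.1]. If $K$ is a finite simplicial complex, every selfmap of $|K|$ is homotopic to a simplicial map $K'\to K$, where $K'$ is an iterated barycentric subdivision of $K$.
- Every finite CW-complex is homotopy equivalent to a finite polyhedron [6, Theorem 2C.5].

Let $X=|K|$ be a finite polyhedron of dimension $n$. Let $X^p$ be the $p$-skeleton of $K$, with $X^{-1}=\emptyset$. The interior of a simplex is always taken in its affine hull.

Given $f\colon X\to X$, choose a simplicial map $\varphi\colon K'\to K$ homotopic to it. Write $x_v$ for the barycentric coordinate of $x\in X$ at a vertex $v$ of $K'$. For $0<\varepsilon<1/(n+1)$, define $g\colon X\to X$ by
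$$
g(x)=\frac{\sum_v\max(x_v-\varepsilon,0)\,\varphi(v)}{\sum_v\max(x_v-\varepsilon,0)}.\tag{2.1}
$$
The denominator is positive because some $x_v$ is at least $1/(n+1)$. If $x$ lies in a simplex $\tau$ of $K'$, then (2.1) is a convex combination of vertices of $\varphi(\tau)$. Thus $g$ is well defined and continuous.

The *core* of a $p$-simplex $\tau$ of $K'$ is
$$
\tau_\varepsilon=\{x\in\tau: x_v\ge\varepsilon\text{ for every vertex $v$ of }\tau\}\subseteq\operatorname{int}\tau.
$$
It is obtained by shrinking $\tau$ about its barycenter in the ratio $1-(p+1)\varepsilon$. We call $\tau$ *nondegenerate* if $\varphi$ is injective on it.

**Lemma 2.1.** *The map $g$ is homotopic to $f$. For each $p$-simplex $\tau$ of $K'$:*

(a) *on $\tau_\varepsilon$, the map $g$ is the dilation $\tau_\varepsilon\to\tau$ followed by $\varphi$;*

(b) *if $x\in\tau$ and $g(x)\notin X^{p-1}$, then $\tau$ is nondegenerate and $x\in\operatorname{int}\tau_\varepsilon$.*

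*Proof.* Decreasing $\varepsilon$ to $0$ in (2.1) deforms $g$ to $\varphi$. On $\tau_\varepsilon$, the weight of a vertex $v$ of $\tau$ in (2.1) is $(x_v-\varepsilon)/(1-(p+1)\varepsilon)$, which gives (a). For (b), note that $g(x)$ lies in the simplex of $K$ spanned by the vertices $\varphi(v)$ with $x_v>\varepsilon$. If $g(x)\notin X^{p-1}$, there must be $p+1$ distinct such vertices. $\square$

## 3. Uniqueness of the Lefschetz number.

The following lemma moves the top-dimensional part of $g$ to a contractible space.

**Lemma 3.1.** *Let $n\ge2$ and $A=X^{n-1}$. Then $g(A)\subseteq A$. If $\varepsilon$ is close enough to $1/(n+1)$, there are a contractible finite polyhedron $D$, a connected subpolyhedron $B$ of dimension $n-1$, and a map $h\colon(D,B)\to(D,B)$ such that $\bar g$ corresponds to $\bar h$ under a homeomorphism $X/A\cong D/B$.*

*Proof.* Let $T_1,\dots,T_m$ be the cores of the nondegenerate $n$-simplices of $K'$. They lie in $X-A$. By Lemma 2.1, $g$ maps each $T_i$ affinely onto an $n$-simplex of $K$, and it maps $X-\bigcup\operatorname{int}T_i$ into $A$. In particular $g(A)\subseteq A$.

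Place affine copies of the $n$-simplices of $K$ in a row in $\mathbb R^n$, so that consecutive copies share one vertex and there are no other intersections. For instance, use consecutive integer translates of $\{y:y_j\ge0,\ \sum y_j\le1\}$ along the first axis. Their union $D$ is contractible, and the union $B$ of their boundaries is connected because $n\ge2$.

Both $X/A$ and $D/B$ arise from the disjoint union of these simplices by collapsing all the boundaries to one point, so we may identify them. Each $T_i$ then becomes a simplex in $D-B$, and $g|T_i$ becomes an affine bijection $g_i$ from $T_i$ onto a simplex of $D$. It suffices to construct a map $h\colon\mathbb R^n\to D$ such that
$$
h|T_i=g_i\ \text{ for all } i,\qquad h\Big(\mathbb R^n-\bigcup\operatorname{int}T_i\Big)\subseteq B.\tag{3.1}
$$
Indeed, the restriction of $h$ to $D$ then preserves $B$. The maps $\bar h$ and $\bar g$ agree on the $T_i$, and both send everything else to the collapsed point.

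If $m=0$, take a constant map into $B$. Otherwise choose a nonzero linear function $\ell$ on $\mathbb R^n$ with distinct values at the barycenters of the $T_i$. These points do not depend on $\varepsilon$, and the $T_i$ shrink to them as $\varepsilon\to1/(n+1)$. So for $\varepsilon$ near that value the intervals $\ell(T_i)=[a_i,b_i]$ are disjoint. Number them from left to right.

Let $r_i\colon\mathbb R^n\to T_i$ be the nearest-point retraction. Then $g_ir_i$ sends $\mathbb R^n-\operatorname{int}T_i$ into $B$. Put $h=g_ir_i$ on the slab $a_i\le\ell\le b_i$. Also put $h=g_1r_1$ where $\ell\le a_1$, and $h=g_mr_m$ where $\ell\ge b_m$.

Each remaining gap $b_i\le\ell\le a_{i+1}$ is a product $\mathbb R^{n-1}\times[0,1]$, and $h$ is already defined on its two ends, with values in $B$. Since $\mathbb R^{n-1}$ is contractible and $B$ is path-connected, these two maps $\mathbb R^{n-1}\to B$ are homotopic. Filling each gap with such a homotopy gives (3.1). $\square$

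**Proof of Theorem 1.1.** The function $\widetilde L$ is the alternating sum of the traces on reduced homology. It satisfies Axiom 1 because homotopic maps agree on homology, and Axiom 3 because $\operatorname{Tr}(PQ)=\operatorname{Tr}(QP)$. It satisfies Axiom 4 because the numbers $\deg(p_jfe_j)$ are the diagonal entries of $H_1(f)$ in the basis given by the circles. For Axiom 2, regard the exact sequence
$$
\cdots\to\widetilde H_j(A)\to\widetilde H_j(X)\to\widetilde H_j(X/A)\to\widetilde H_{j-1}(A)\to\cdots
$$
as a chain complex with zero homology. The Hopf trace formula gives $\widetilde L(f|A)-\widetilde L(f)+\widetilde L(\bar f)=0$.

Now let $\lambda$ satisfy the axioms, and put $\delta=\lambda-\widetilde L$. Then $\delta$ satisfies Axioms 1-3. Call a space in $\mathcal C$ *null* if $\delta$ vanishes on all its selfmaps. We must show that every space in $\mathcal C$ is null.

Suppose that $Y$ is null and that $u\colon X\to Y$ and $w\colon Y\to X$ satisfy $wu\simeq\mathrm{id}$. Then $X$ is null, since
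$$
\delta(f)=\delta(fwu)=\delta(ufw)=0.
$$
Wedges of circles are null by Axiom 4. Hence so are contractible spaces and connected polyhedra of dimension at most $1$. The same observation reduces the theorem to the case of a connected finite polyhedron $X$, and we induct on its dimension $n$.

Let $n\ge2$ and $f\colon X\to X$, and take $g$ and $h$ as in Lemma 3.1. Axiom 3 gives $\delta(\bar g)=\delta(\bar h)$. Applying Axiom 2 to both $(X,A)$ and $(D,B)$, we find
$$
\delta(f)=\delta(g)=\delta(g|A)+\delta(\bar g)=\delta(g|A)+\delta(h)-\delta(h|B).
$$
The connected polyhedra $A$ and $B$ have dimension $n-1$, and $D$ is contractible. So all three are null, and $\delta(f)=0$. $\square$

## 4. Normalization of the index.

We need the following properties of the index, all of which belong to its construction [3, Section VII.5].

- The number $i(X,g,X)$ depends only on the homotopy class of $g$.
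- If finitely many disjoint open sets $U_j$ cover the fixed points of $g$, then $i(X,g,X)=\sum_j i(X,g,U_j)$.
- Suppose that $g$ has no fixed points on the boundary of an open set $U$ and maps $U$ into the interior of a $p$-simplex $\sigma\subseteq X$. Identify the affine hull of $\sigma$ with $\mathbb R^p$. Then
$$
i(X,g,U)=\deg(\mathrm{id}-g,\ U\cap\operatorname{int}\sigma,\ 0),\tag{4.1}
$$
where the right side is the Brouwer degree.

Formula (4.1) is the commutativity of the index, applied to $g\colon U\to\operatorname{int}\sigma$ and the inclusion $\operatorname{int}\sigma\to X$, together with the definition of the index in $\mathbb R^p$. For $p=0$ it says that a constant map with value in $U$ has index $1$.

**Proof of Theorem 1.3.** Take $\varphi$ and $g$ as in Section 2, with any allowed $\varepsilon$. Let $\mathcal S$ be the set of simplices $\tau$ of $K'$ such that $\tau\subseteq\varphi(\tau)$. For $\tau\in\mathcal S$, the simplices $\tau$ and $\varphi(\tau)$ have the same affine hull. Set $s(\tau)=1$ or $-1$ according as $\varphi|\tau$ preserves or reverses its orientation, with $s(\tau)=1$ for a vertex.

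On homology, $f$ is induced by the chain map $C_*(K)\to C_*(K')\to C_*(K)$ that subdivides and then applies $\varphi$. The diagonal entry of this map at a simplex $\sigma$ is the sum of the $s(\tau)$ over those $\tau\in\mathcal S$ with $\varphi(\tau)=\sigma$. The Hopf trace formula therefore reads
$$
L(f)=\sum_{\tau\in\mathcal S}(-1)^{\dim\tau}s(\tau).\tag{4.2}
$$

Next we locate the fixed points of $g$. Suppose $g(x)=x$, let $\tau$ be the simplex of $K'$ with $x$ in its interior, and let $p=\dim\tau$. Then $x\notin X^{p-1}$, so Lemma 2.1(b) gives $x\in\operatorname{int}\tau_\varepsilon$. The simplex $\varphi(\tau)$ is a union of simplices of $K'$ and contains the interior point $x=g(x)$ of $\tau$, so $\tau\in\mathcal S$. Thus the fixed points are covered by the disjoint open sets
$$
U_\tau=\{x\in X: x_v>\varepsilon\text{ for }v\in\tau,\ \ x_v<\varepsilon\text{ for }v\notin\tau\},\qquad\tau\in\mathcal S.
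$$

Fix a $p$-simplex $\tau\in\mathcal S$ and put $\sigma=\varphi(\tau)$. By (2.1), $g(U_\tau)\subseteq\operatorname{int}\sigma$. A simplex of $K'$ that meets $U_\tau$ has $\tau$ as a face, and the only such simplex inside $\sigma$ is $\tau$. Hence $U_\tau\cap\operatorname{int}\sigma=\operatorname{int}\tau_\varepsilon$.

By Lemma 2.1(a), $g$ maps $\tau_\varepsilon$ affinely onto $\sigma$, with orientation sign $s(\tau)$. Choose $c\in\operatorname{int}\sigma$. The homotopy
$$
(1-t)x+tc-g(x),\qquad x\in\tau_\varepsilon,\quad 0\le t\le1,
$$
has no zero with $x\in\partial\tau_\varepsilon$, because there $g(x)\in\partial\sigma$ while $(1-t)x+tc\in\operatorname{int}\sigma$. It ends at the affine map $x\mapsto c-g(x)$, which has one zero in $\operatorname{int}\tau_\varepsilon$ and whose determinant has sign $(-1)^ps(\tau)$. So (4.1) gives $i(X,g,U_\tau)=(-1)^ps(\tau)$. Summing over $\mathcal S$ and using (4.2), we obtain
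$$
i(X,f,X)=i(X,g,X)=\sum_{\tau\in\mathcal S}(-1)^{\dim\tau}s(\tau)=L(f).\qquad\square
$$
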